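\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}'}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Global Hypoellipticity of First-Order Operators\\ on $\T\times M$ from a Single Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of de \'Avila Silva, Gramchev and Kirilov on the global hypoellipticity of $L=D_t+a(t)p(x,D_x)+ib(t)q(x,D_x)$ on the product of a circle and a closed manifold. One integration gives an estimate for each Fourier mode, and one explicit test function shows that this estimate is essentially sharp. Every case of the theorem can then be read off from the constant in the estimate. The proof uses no normal form, and it gives a complete criterion even when the eigenvalues of $q(x,D_x)$ do not diverge.
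\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to decide, by one elementary argument, which operators
\begin{equation}\label{L}
L=D_t+a(t)p(x,D_x)+ib(t)q(x,D_x),\qquad (t,x)\in\T\times M,
\end{equation}
are globally hypoelliptic (GH). Here $\T=\R/2\pi\Z$, $D_t=-i\partial_t$, the manifold $M$ is closed, and $a,b$ are smooth real functions with mean values $a_0,b_0$. The first-order self-adjoint operators $p,q$ share an eigenbasis with a fixed elliptic operator, and their eigenvalues are denoted by $\mu_j,\nu_j$.

The answer for $|\nu_j|\to\infty$ is the main theorem of F.~de \'Avila Silva, T.~Gramchev and A.~Kirilov \cite[Theorem 3.6]{AGK}, restated below as Theorem~\ref{main}. It involves the sign of $b$, the size of $\nu_j$ compared with $\log j$, and the distance from $a_0\mu_j$ to the integers. The work closest to ours is the following.
\begin{itemize}
\item[i)] S.~Greenfield and N.~Wallach \cite{GW1,GW2} characterized (GH) for invariant operators by polynomial lower bounds on the Fourier modes. J.~Hounie \cite{Hou} treated time-periodic evolution operators, for which the sign of the imaginary part also matters.

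\item[ii)] The proof in \cite{AGK} conjugates the real and imaginary parts of $L$ to normal form, and chooses between two solution formulas according to the sign of $\nu_j$. It builds three kinds of singular solutions: for resonances, for Liouville sequences, and for changes of sign. The last kind requires a lemma on partitions adapted to the primitives of $b$.

\item[iii)] For $D_t+(a+ib)(t)P(D_x)$ on tori, F.~de \'Avila Silva, R.~Gonzalez, A.~Kirilov and C.~de Medeira \cite{AGKM} showed that the averaged operator must be (GH) if the original one is. For real symbols, their Theorem 4.2 is the toroidal analogue of Theorem~\ref{criterion} below. Resonances, small divisors, constant sign, logarithmic growth and changes of sign are again handled by separate arguments. A further sufficient condition is given in \cite{Avila}.
\end{itemize}

We replace these separate arguments by the study of one number $m_j$ for each mode $L_j=D_t+a(t)\mu_j+ib(t)\nu_j$. It is the reciprocal of the supremum of the modulus of the periodic Green kernel of $L_j$, and is zero at a resonance. There are three steps.
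\begin{enumerate}
\item[1.] Every periodic $v$ satisfies $m_j\|v\|_\infty\leqslant 2\pi\|L_jv\|_\infty$.
\item[2.] One explicit function reverses this inequality up to a power of $j$, even when derivatives of $L_jv$ are included. Hence $L$ is (GH) exactly when $m_j$ has a polynomial lower bound.
\item[3.] Up to absolute constants, $m_j$ equals
\begin{equation}\label{intro-formula}
e^{-\omega(b)|\nu_j|}\,\min\{1,\dist(a_0\mu_j+ib_0\nu_j,\Z)\},
\end{equation}
where the number $\omega(b)\geqslant0$ is positive precisely when $b$ changes sign.
\end{enumerate}
For instance, take the model $D_t+a(t)D_x+ib(t)\log^\sigma(2+|D_x|)$ of \cite{AGK}. At frequency $\xi$, the first factor in \eqref{intro-formula} is $\exp(-\omega(b)\log^\sigma(2+|\xi|))$. This explains why changes of sign are harmless for $\sigma\leqslant1$ and destroy (GH) for $\sigma>1$.

Several ingredients are borrowed. Step 1 is the classical variation of constants formula, used in \cite{Hou,AGK,AGKM}. In step 2, the right-hand side is the product of a small divisor, a bump function and a homogeneous solution, as in the proof of \cite[Theorem 3.5]{AGKM}. Cut-offs of polynomially small width occur in \cite[Section 7]{AGK}. What we add is to place a bump of width $1/j$ at a point where the Green kernel is largest, and to factor that largest value as in \eqref{intro-formula}. A single family of test functions then detects all three obstructions.

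The whole argument is in Sections \ref{sec-reduction} and \ref{sec-proof}. Apart from calculus and linear algebra, it uses only the standard facts on elliptic operators listed in Section~\ref{sec-spaces}. Numbered references to \cite{AGK} and \cite{AGKM} follow the arXiv versions.

\section{Function spaces}\label{sec-spaces}

Let $M$ be a closed smooth manifold of dimension $n\geqslant1$, with a smooth positive density $dx$. As in \cite{AGK}, fix a classical elliptic pseudo-differential operator $E$ of order one that is normal and has positive spectrum, and is therefore self-adjoint. List its eigenvalues with multiplicity as $0<\lambda_1\leqslant\lambda_2\leqslant\cdots$. Let $\{\varphi_j\}_{j\geqslant 1}$ be any orthonormal basis of $L^2(M)$ with $E\varphi_j=\lambda_j\varphi_j$. The $\varphi_j$ are smooth.

We use the following facts; see \cite[Chapters I and II]{Shubin}.
\begin{itemize}
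\item Weyl's law: $\lambda_j\sim c\,j^{1/n}$ for some $c>0$.
\item For each integer $s\geqslant0$, the norm $\|E^sw\|_{L^2}$ is equivalent to the Sobolev norm $\|w\|_{H^s}$.
\item The inclusion $H^{k+n}(M)\subset C^k(M)$ is continuous, and every operator in $\Psi^1(M)$ is bounded from $H^1(M)$ to $L^2(M)$.
\end{itemize}
In particular,
\begin{equation}\label{phi}
\|\varphi_j\|_{H^1}\leqslant Cj,\qquad \|\varphi_j\|_{C^k}\leqslant C_k\,j^{k+n}.
\end{equation}

The coefficients $u_j\in\D(\T)$ of $u\in\D(\T\times M)$ are defined by $\langle u_j,\phi\rangle=\langle u,\phi\otimes\overline{\varphi_j}\rangle$. From now on, $\|\cdot\|$ is the supremum norm on $\T$. A sequence $\{u_j\}$ is \emph{rapidly decreasing} if every $u_j$ is smooth and $\|u_j^{(k)}\|=O(j^{-N})$ for all $k$ and $N$.

\begin{lemma}\label{smooth}
A distribution $u\in\D(\T\times M)$ is smooth if, and only if, $\{u_j\}$ is rapidly decreasing.
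\end{lemma}

\begin{proof}
If $u$ is smooth, then $\lambda_j^s u_j^{(k)}(t)=(E^s\partial_t^ku(t,\cdot),\varphi_j)_{L^2}$ is bounded in $t$ and $j$, for all integers $s,k\geqslant0$. Weyl's law gives the rapid decrease.

Conversely, if $\{u_j\}$ is rapidly decreasing, then by \eqref{phi} the series $\sum u_j(t)\varphi_j(x)$ converges in $C^\infty(\T\times M)$, and its sum has coefficients $u_j$. It remains to see that a distribution is determined by its coefficients. By what we have just shown, every smooth function is the $C^\infty$ limit of its own series. Taking complex conjugates, we find that the functions $\phi\otimes\overline{\varphi_j}$ span a dense subspace of $C^\infty(\T\times M)$, as required.
\end{proof}

\section{(GH) for operators with separated variables}

\subsection{A common eigenbasis}

Let $p,q\in\Psi^1(M)$ be self-adjoint operators that commute with $E$ and with each other. The last condition is automatic when the eigenvalues of $E$ are simple. On each eigenspace of $E$, the operators $p$ and $q$ act as commuting Hermitian matrices. We may therefore choose the basis so that
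\[
p\varphi_j=\mu_j\varphi_j,\qquad q\varphi_j=\nu_j\varphi_j,\qquad \mu_j,\nu_j\in\R.
\]
By \eqref{phi}, $|\mu_j|+|\nu_j|=\|p\varphi_j\|_{L^2}+\|q\varphi_j\|_{L^2}\leqslant Cj$.

Let $L$ be given by \eqref{L}, with $a,b\in C^\infty(\T;\R)$, and put $c_j(t)=a(t)\mu_j+ib(t)\nu_j$. Since $p$ and $q$ are self-adjoint,
\begin{equation}\label{modes}
(Lu)_j=L_ju_j\quad\text{for all }u\in\D(\T\times M),\qquad\text{where } L_j=D_t+c_j(t).
\end{equation}
All we shall need about the size of the $c_j$ is that, for constants independent of $j$,
\begin{equation}\label{size}
\|c_j\|\leqslant\Lambda j,\qquad \|c_j^{(k)}\|\leqslant C_k\,j^{r_k}\quad(k\geqslant1).
\end{equation}
In the present case one can take $r_k=1$.

\subsection{Statement of the results}

\begin{definition}
The operator $L$ is (GH) if every $u\in\D(\T\times M)$ with $Lu\in C^\infty(\T\times M)$ is smooth.
\end{definition}

\begin{definition}
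The resonance set is $\Gamma_{a_0}=\{j:\ a_0\mu_j\in\Z\}$. The number $a_0$ is \emph{non-Liouville} with respect to $\{\mu_j\}$ if, for some $C>0$ and $\delta\geqslant0$, we have $\dist(a_0\mu_j,\Z)\geqslant Cj^{-\delta}$ for all large $j$.
\end{definition}

\begin{theorem}[de \'Avila Silva, Gramchev and Kirilov]\label{main}
Assume that $|\nu_j|\to\infty$.
\begin{enumerate}
\item[i.] When $b\equiv0$, the operator $L$ is (GH) if, and only if, $\Gamma_{a_0}$ is finite and $a_0$ is non-Liouville with respect to $\{\mu_j\}$.
\item[ii.] When $b\not\equiv0$ and $b$ does not change sign, $L$ is (GH).
\item[iii.] When $b$ changes sign and $|\nu_{j}|/\log j\to\infty$ along a subsequence, $L$ is not (GH).
\item[iv.] When $\limsup_{j\to\infty}|\nu_j|/\log j<\infty$, the operator $L$ is (GH) if, and only if, $L_{a_0,b_0}=D_t+a_0p+ib_0q$ is (GH). The latter always holds if $b_0\neq0$. If $b_0=0$, it holds if, and only if, $\Gamma_{a_0}$ is finite and $a_0$ is non-Liouville with respect to $\{\mu_j\}$.
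\end{enumerate}
\end{theorem}

We obtain this from the next criterion, in which $|\nu_j|$ need not diverge.

\begin{theorem}\label{criterion}
The operator $L$ is (GH) if, and only if, both of the following conditions hold:
\begin{enumerate}
\item[{\rm(D)}] there is $N$ such that $\dist(a_0\mu_j+ib_0\nu_j,\Z)\geqslant j^{-N}$ for all large $j$;
\item[{\rm(S)}] $b$ does not change sign, or $\nu_j=O(\log j)$.
\end{enumerate}
\end{theorem}

\section{Reduction to a numerical sequence}\label{sec-reduction}

This section uses only \eqref{modes} and \eqref{size}. For $t\in\R$ put
\[
h_j(t)=\exp\Big(-i\int_0^tc_j(\tau)\,d\tau\Big),\qquad \rho_j=h_j(2\pi).
\]
Then, for every distribution $w$ on $\R$,
\begin{equation}\label{h}
L_j(h_jw)=-ih_jw',\qquad h_j(t+2\pi)=\rho_jh_j(t).
\end{equation}
Define
\begin{equation}\label{m}
K_j=\max_{s\leqslant t\leqslant s+2\pi}\left|\frac{h_j(t)}{h_j(s)}\right|,\qquad m_j=\frac{|1-\rho_j|}{K_j}.
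\end{equation}
The maximum is taken over both $s$ and $t$. It is attained, because the quotient does not change when both are shifted by $2\pi$.

\subsection{A sharp estimate for each mode}

\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}
\item[i.] For every $v\in C^\infty(\T)$ we have $m_j\|v\|\leqslant2\pi\|L_jv\|$.
\item[ii.] There are $v_j\in C^\infty(\T)$ with $\|v_j\|=1$ such that
\[
\|(L_jv_j)^{(k)}\|\leqslant C_k\,j^{N_k}m_j,\qquad k\geqslant0,
\]
where $C_k$ and $N_k$ do not depend on $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{i.} By \eqref{h}, $(v/h_j)'=iL_jv/h_j$. Integrating over $[t-2\pi,t]$ and multiplying by $h_j(t)$ gives
\[
(1-\rho_j)v(t)=i\int_{t-2\pi}^t\frac{h_j(t)}{h_j(s)}\,L_jv(s)\,ds.
\]
The right-hand side has modulus at most $2\pi K_j\|L_jv\|$.

\smallskip
\emph{ii.} Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,1/3]$ and $\theta=1$ on $[2/3,\infty)$. Given $j$, let $(s,t^*)$ attain the maximum in \eqref{m}, and put $H(t)=h_j(t)/h_j(s)$. Thus $H(s)=1$ and $|H(t^*)|=K_j$. Since $H'=-ic_jH$ and $\|c_j\|\leqslant\Lambda j$,
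\begin{equation}\label{slow}
|H(t)|\leqslant e^{\Lambda}|H(t')|\qquad\text{whenever }|t-t'|\leqslant1/j.
\end{equation}
The test function is
\[
w(t)=H(t)\big[\rho_j+(1-\rho_j)\,\theta(j(t-s))\big],\qquad s\leqslant t\leqslant s+2\pi.
\]
It equals $H(t)$ near the right endpoint, and $\rho_jH(t)=H(t+2\pi)$ near the left endpoint. Its periodic extension is therefore smooth.

We have $w=H$ on $[s+1/j,s+2\pi]$, and this interval contains a point within $1/j$ of $t^*$. By \eqref{slow},
\[
\|w\|\geqslant e^{-\Lambda}K_j.
\]
On the other hand, \eqref{h} gives
\[
L_jw(t)=-i(1-\rho_j)\,j\,\theta'(j(t-s))\,H(t),\qquad s\leqslant t\leqslant s+2\pi.
\]
This is supported in $[s,s+1/j]$, where $|H|\leqslant e^\Lambda$ by \eqref{slow}. Each derivative of $H$ is $H$ times a fixed polynomial in $c_j$ and its derivatives. The Leibniz rule and \eqref{size} therefore give
\[
\|(L_jw)^{(k)}\|\leqslant C_k\,j^{N_k}|1-\rho_j|.
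\]
Take $v_j=w/\|w\|$.
\end{proof}

\subsection{(GH) as a lower bound}

\begin{theorem}\label{lower}
The operator $L$ is (GH) if, and only if, there is $N$ such that $m_j\geqslant j^{-N}$ for all large $j$.
\end{theorem}

\begin{proof}
Assume the lower bound, and let $f=Lu$ be smooth. Each $u_j$ is smooth, because $(u_j/h_j)'=if_j/h_j$. By Proposition~\ref{sharp}.i, $\|u_j\|\leqslant2\pi j^N\|f_j\|$ for large $j$. Hence $\|u_j\|$ decays faster than every power of $j$. The same follows for each $\|u_j^{(k)}\|$ by induction on $k$, using \eqref{size} and
\[
u_j^{(k+1)}=i(f_j-c_ju_j)^{(k)}.
\]
By Lemma~\ref{smooth}, $u$ is smooth.

If the lower bound fails for every $N$, choose $j_1<j_2<\cdots$ with $m_{j_\ell}<j_\ell^{-\ell}$, and set
\[
u=\sum_{\ell\geqslant1}j_\ell^{-1}\,v_{j_\ell}(t)\,\varphi_{j_\ell}(x)\in L^2(\T\times M).
\]
By Proposition~\ref{sharp}.ii, the $k$-th derivative of $(Lu)_{j_\ell}$ is bounded by $C_kj_\ell^{N_k-\ell}$. All other coefficients of $Lu$ vanish, so $Lu$ is smooth by Lemma~\ref{smooth}. The same lemma shows that $u$ is not smooth, since $\|u_{j_\ell}\|=1/j_\ell$.
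\end{proof}

\section{Proof of Theorems \ref{main} and \ref{criterion}}\label{sec-proof}

It remains to evaluate $m_j$. For $\beta\in C^\infty(\T;\R)$ put
\[
\omega_\pm(\beta)=\max_{s\leqslant t\leqslant s+2\pi}\Big(\pm\int_s^t\beta(\tau)\,d\tau\Big),\qquad
\omega(\beta)=\min\{\omega_+(\beta),\omega_-(\beta)\}.
\]
Clearly $\omega(\beta)\geqslant0$, with strict inequality exactly when $\beta$ takes both signs. Also, $\omega(\nu\beta)=|\nu|\,\omega(\beta)$ for all $\nu\in\R$. We write $X\asymp Y$ if $C^{-1}Y\leqslant X\leqslant CY$ with an absolute constant $C>0$.

\begin{lemma}\label{value}
Let $\gamma_j$ be the mean value of $c_j$. Then
\[
m_j\asymp e^{-\omega(\im c_j)}\min\{1,\dist(\gamma_j,\Z)\}.
\]
\end{lemma}

\begin{proof}
Let $\beta=\im c_j$. Since $|h_j(t)/h_j(s)|=\exp\int_s^t\beta$, we have $K_j=e^{\omega_+(\beta)}$ and
\[
\int_s^t\beta=\log|\rho_j|-\int_t^{s+2\pi}\beta.
\]
As $[s,t]$ runs through all intervals of length at most $2\pi$, so does $[t,s+2\pi]$. Taking maxima gives $\omega_+(\beta)=\log|\rho_j|+\omega_-(\beta)$, and therefore
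\[
K_j=e^{\omega(\beta)}\max\{1,|\rho_j|\}.
\]
Since $\rho_j=e^{-2\pi i\gamma_j}$, we obtain the exact formula
\[
m_j=e^{-\omega(\beta)}F(\gamma_j),\qquad F(z)=\frac{|1-e^{-2\pi iz}|}{\max\{1,|e^{-2\pi iz}|\}}.
\]
The function $F$ is continuous and $1$-periodic on $\C$, and it vanishes only on $\Z$. Moreover $F(z)/|z|\to2\pi$ as $z\to0$, and $F(z)\to1$ uniformly as $|\im z|\to\infty$. By compactness, $F(z)\asymp\min\{1,\dist(z,\Z)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Here $\im c_j=\nu_jb$ and $\gamma_j=a_0\mu_j+ib_0\nu_j$, so
\[
m_j\asymp e^{-\omega(b)|\nu_j|}\,\min\{1,\dist(a_0\mu_j+ib_0\nu_j,\Z)\}.
\]
Both factors are at most $1$. Their product is thus bounded below by a negative power of $j$, for large $j$, if and only if each factor is. For the first factor this means $\omega(b)|\nu_j|=O(\log j)$, which is (S). For the second it is (D). Now apply Theorem~\ref{lower}.
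\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $b_0\neq0$, then (D) holds, because the distance in it is at least $|b_0\nu_j|\to\infty$. If $b_0=0$, then (D) says that $a_0$ is non-Liouville with respect to $\{\mu_j\}$, and this already forces $\Gamma_{a_0}$ to be finite.

The four assertions now follow from Theorem~\ref{criterion}. In \emph{i}, condition (S) holds and $b_0=0$. In \emph{ii}, condition (S) holds and $b_0\neq0$. In \emph{iii}, condition (S) fails. In \emph{iv}, condition (S) holds for both $L$ and $L_{a_0,b_0}$, and (D) is the same condition for the two operators.
\end{proof}

\section{When $|\nu_j|$ does not diverge}

We used $|\nu_j|\to\infty$ only to verify (D) when $b_0\neq0$. Theorem~\ref{main} therefore remains true if $|\nu_j|\geqslant j^{-N}$ for some $N$ and all large $j$. This contains the extension in \cite[Proposition 6.1]{AGK}, where $\nu_j$ stays away from zero. For arbitrary sequences, Theorem~\ref{criterion} gives the answer. The imaginary part in (D) cannot be discarded, even if it tends to zero.

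\begin{example}
Let $L=D_t+iE^{-1}$, so that $a\equiv0$, $b\equiv1$ and $\nu_j=1/\lambda_j$. Condition (S) holds, and (D) holds by Weyl's law. Hence $L$ is (GH), although $\nu_j\to0$, $\rho_j\to1$ and $\Gamma_{a_0}=\N$. Thus the necessity assertion in Theorem 6.3.ii of the arXiv version of \cite{AGK} has to be replaced by (D). This does not affect the main theorem of that paper.
\end{example}

\section{A remark on time-dependent coefficients}

Section 7 of \cite{AGK} considers diagonal operators whose coefficients $c_j(t)$ need not have the form $a(t)\mu_j+ib(t)\nu_j$, and studies them under several separate hypotheses on the sign and size of $\im c_j$. The argument above characterizes (GH) for this whole class.

\begin{theorem}
Let $L$ be a linear operator on $\D(\T\times M)$ that satisfies \eqref{modes}, where the functions $c_j\in C^\infty(\T)$ satisfy \eqref{size} and have mean values $\gamma_j$. Then $L$ is (GH) if, and only if, there is $N$ such that
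\[
\dist(\gamma_j,\Z)\geqslant j^{-N}\quad\text{and}\quad\omega(\im c_j)\leqslant N\log j
\]
for all large $j$.
\end{theorem}

\begin{proof}
Theorem~\ref{lower} and Lemma~\ref{value} were proved using only \eqref{modes} and \eqref{size}. Both factors in Lemma~\ref{value} are at most $1$, so $m_j$ has a polynomial lower bound exactly when each of them does.
\end{proof}

\end{document}
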